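# From Hexagons to the String Vertex

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spin vertex of $\mathcal N=4$ SYM is known to reproduce the pp-wave string vertex for scalar excitations at leading order in $\lambda'$. Starting from the hexagon formalism, we extend this match to all orders in $\lambda'$. All three operators may be non-BPS, each with any number of scalar excitations of any polarization. We sum the mirror magnons on the short bridge in closed form and obtain the vertex of Dobashi and Yoneya. This includes the diagonal Neumann coefficients, the prefactor and the $G$-factor with its $\log\mu$ terms.

## 1 Introduction

The AdS/CFT correspondence identifies the structure constants of planar $\mathcal N=4$ SYM with the couplings of three closed strings. The simplest setting in which to test this on stringy states is the BMN limit [1]. The charges $J$ of the operators and the coupling $g=\sqrt\lambda/4\pi$ become large with
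$$\lambda'=\frac{\lambda}{J^2}=\frac1{(\mu\alpha'p^+)^2}$$
fixed. The strings then move in a pp-wave background and interact through the cubic vertex of light-cone string field theory (SFT) [2,3].

Dobashi and Yoneya proposed a formula that turns this vertex into a structure constant [4], and checked it at leading order in $\lambda'$ [5]. Jiang and Petrovskii derived the leading-order vertex from the spin vertex [6]. They left open the loop corrections to the Neumann coefficients, the origin of the coefficients $N^{rr}$, and the meaning of the $\log\mu$ terms in the $G$-factor. One-loop comparisons have given agreement in one example [7] and disagreement in another [8].

The hexagon formalism [9,10] makes it possible to work at large $g$ on the gauge theory side. It is known that the Neumann coefficients are form factors of a free boson on an octagon [9,11]. The closest earlier work is by Basso and Zhong [12], who summed the mirror magnons at finite $\lambda'$ and found ratios of Gamma functions. They considered one excited operator in the $\mathfrak{su}(1,1|2)$ sector. No two of its excitations can be contracted with each other, so Neumann coefficients between two non-zero modes do not enter. The finite-coupling results of [13,14] also concern a single excited operator.

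In this paper we treat three excited operators with arbitrary scalar excitations. We find that the hexagon expansion gives the Dobashi–Yoneya formula to all orders in $\lambda'$. The explicit result is (2.7)–(2.8). It is conditional on the hexagon conjecture and on the other assumptions listed at the start of section 3. Terms exponentially small in $1/\sqrt{\lambda'}$ are dropped throughout.

In section 2 we recall the string vertex and evaluate its matrix elements. In section 3 we write the mirror sum with free fermions and establish two properties of it. In section 4 we show that these properties determine the sum, and we compare with SFT. We conclude in section 5.

## 2 A Brief Review of the String Vertex

String 1 splits into strings 2 and 3, with $r=J_2/J_1$. An excitation with mode number $n$ on string $s$ has momentum $p=2\pi n/J_s$ and energy $E=\cosh\theta$, where $\sinh\theta=2gp$. The proposal of [4,5] reads
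$$C_{123}=\frac{\sqrt{J_1J_2J_3}}{N_c}\,\frac{G}{2\mu\sigma}\,\langle1|\langle2|\langle3|\mathcal P_h|V\rangle,\qquad \sigma=\frac{\Delta_2+\Delta_3-\Delta_1}2,\qquad G=g^{-\sigma}\Gamma(\sigma+1).\tag{2.1}$$
The base of the power in $G$ is a function defined in [5]. It equals $g$ up to exponentially small terms, by eq. (60) of [3]. For scalar excitations
$$|V\rangle=e^{-\frac12\sum a^\dagger Na^\dagger}|0\rangle,\qquad \mathcal P_h=\frac\mu2\sum_{s,n}\epsilon_sE^{(s)}_n\,a^{(s)\dagger}_n\!\cdot\big(a^{(s)}_n+a^{(s)}_{-n}\big),\tag{2.2}$$
with $\epsilon_1=-1$ and $\epsilon_2=\epsilon_3=1$.

We assign to each excitation the complex rapidity $\vartheta=\theta,\ \theta+i\pi,\ \theta-i\pi$ on strings $1,2,3$ respectively, and define
$$x_j=\coth\frac{\vartheta_j}2,\qquad e_j=\sinh^2\frac{\vartheta_j}2=\frac1{x_j^2-1},\qquad \kappa_{jk}=\frac1{x_jx_k-1}.\tag{2.3}$$
To all orders in $1/\mu$, the Neumann coefficients listed in appendix A combine into
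$$N_{jk}=\frac{g\,\nu_j\nu_k}{\cosh\frac{\vartheta_j-\vartheta_k}2},\qquad \nu^{(1)}=\frac{2i(-1)^n\sin\pi nr}{\sqrt{J_1E}},\quad \nu^{(2)}=\frac{(-1)^n}{\sqrt{J_2E}},\quad \nu^{(3)}=\frac1{\sqrt{J_3E}}.\tag{2.4}$$

**The states.** By R-symmetry it suffices to take highest-weight operators with generic orientations. We build $\mathcal O_1$ on the vacuum $Z$, and $\mathcal O_s$ ($s=2,3$) on the vacuum $\bar Z+t_s\cdot\phi-\frac12t_s^2Z$.

The operator $\mathcal O_s$ contains $J_s$ vacuum fields and $N_s$ magnons. The mode numbers of its magnons are non-zero, distinct and level matched. The $N=N_1+N_2+N_3$ magnons have arbitrary polarizations $\eta_j\in\mathbb C^4$. Such a state is in general a combination of primaries that become degenerate in the BMN limit, and $C_{123}$ means the corresponding combination of structure constants.

In SFT the rotated vacua are the zero-mode coherent states $\langle0|\exp(\sqrt{J_s}\,t_s\cdot a_0^{(s)})$. We put $t=t_2-t_3$ and $t^2=-2$, so that the contraction of any two of the three vacuum fields is one. We also write $\tau_j=-i\,t\cdot\eta_j$.

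The number $M\geq1$ of propagators between $\mathcal O_2$ and $\mathcal O_3$ stays finite. We define
$$\ell=M-N_2-N_3=\tfrac12(J_2+J_3-J_1-N),\qquad h=\sum_je_j,\qquad\text{so that}\qquad\sigma=\ell-h.\tag{2.5}$$

**The matrix element.** By (2.4), the two coherent states act as a single source $t$ with $\vartheta=i\pi$ and $\nu=1$. Charge conservation selects the terms of degree $2\ell+N$ in $t$. We take out a factor $g\nu_j/\sinh(\vartheta_j/2)$ for each magnon. The Wick contractions are then

- $g$ for the source with itself,
- $\tau_j$ for the source with magnon $j$,
- $-\kappa_{jk}\,\eta_j\cdot\eta_k/g$ for two magnons.

A term with $m$ magnon pairs contains $\ell+m$ contractions of the first kind, and these give $g^{\ell+m}/(\ell+m)!$.

The prefactor acts on one contraction at a time. On all three strings $\epsilon_sE=-\cosh\vartheta$, and $n\to-n$ sends $\nu/\cosh\frac{\vartheta-\vartheta'}2$ to $-\nu/\cosh\frac{\vartheta+\vartheta'}2$. Hence $\mathcal P_h/2\mu$ makes the replacement
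$$\frac1{\cosh\frac{\vartheta-\vartheta'}2}\ \to\ -\frac{\cosh\vartheta+\cosh\vartheta'}4\left[\frac1{\cosh\frac{\vartheta-\vartheta'}2}-\frac1{\cosh\frac{\vartheta+\vartheta'}2}\right]=-\sinh\frac\vartheta2\sinh\frac{\vartheta'}2 .\tag{2.6}$$
This multiplies the three kinds of contraction by $1$, $-e_j$ and $-e_je_k/\kappa_{jk}$ respectively. The SFT prediction is therefore
$$C_{123}=\frac{\sqrt{J_1J_2J_3}}{N_c}\prod_{j=1}^N\frac{g^{1+e_j}\,\nu_j}{\sinh\frac{\vartheta_j}2}\ \mathcal W(\ell),\tag{2.7}$$
$$\mathcal W(\ell)=\sum_{\mathcal M}\frac{\Gamma(\sigma)}{\Gamma(\ell+m+1)}\Big[\ell+m-\sum_{j\notin\mathcal M}e_j-\sum_{(jk)\in\mathcal M}\frac{e_je_k}{\kappa_{jk}}\Big]\prod_{(jk)\in\mathcal M}(-\kappa_{jk}\,\eta_j\cdot\eta_k)\prod_{j\notin\mathcal M}\tau_j .\tag{2.8}$$
The sum runs over all sets $\mathcal M$ of disjoint pairs of magnons, including the empty set, and $m$ is the number of pairs in $\mathcal M$.

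## 3 Free-Fermion Representation of the Hexagon Vertex

We assume the following.

1. The hexagon expansion [9,10] holds. Mirror magnons on the two long bridges are suppressed by $e^{-J_s/2g}$ and are dropped. The two hexagons glued along the short bridge form an octagon, whose physical edges are related by crossing.
2. The limit $g\to\infty$ can be taken as in [12], and it commutes with crossing. In this limit the sum over mirror bound states becomes an integral, whose normalization is matched to the regime $\ell\sim g$.
3. For generic rapidities, the nested Bethe states and their descendants span the flavor space.

Because of crossing, we may first put all $N$ magnons on the front half of $\mathcal O_1$. Then $\vartheta_j=\theta_j$, $|x_j|>1$, $h$ is half the anomalous dimension, and $\ell$ is the length of the short bridge. Level matching reads $\sum_jx_je_j=0$.

Each magnon has a left and a right flavor in $(\phi^1,\phi^2|\psi^1,\psi^2)$, and the hexagon contracts left with right. A scalar polarization is thus a $2\times2$ matrix $\xi_j$ acting on $(\phi^1,\phi^2)$, with
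$$\operatorname{tr}\xi_j=\tau_j,\qquad \operatorname{tr}\xi_j\operatorname{tr}\xi_k-\operatorname{tr}\xi_j\xi_k=\eta_j\cdot\eta_k .$$
For an operator $\hat O$ on the left flavor space we write $\langle\hat O\rangle=\operatorname{tr}(\hat O\,\xi_1\otimes\dots\otimes\xi_N)$.

The physical magnons scatter trivially as $g\to\infty$, while each mirror magnon inserts an $\mathfrak{su}(2|2)$ transfer matrix [10]. From eqs. (2.16), (2.18) and (3.19) of [12], the normalized octagon is
$$\prod_j\frac{2g}{\sqrt{J_1E_j}\,\sinh\theta_j}\ \langle\hat{\mathcal B}\rangle,\qquad \hat{\mathcal B}=\sum_{n\ge0}\frac1{n!}\int\prod_{i=1}^n\frac{d^2z_i\ \hat T(z_i,\bar z_i)}{\pi|z_i|^{2\sigma+2}}\ \operatorname{Pf}\Big[\frac{z-z'}{1-zz'}\Big].\tag{3.1}$$
The integrals run over $|z_i|>1$, $\operatorname{Im}z_i>0$, and the Pfaffian is taken over the points $z_1,\bar z_1,\dots,z_n,\bar z_n$. With $u=z+1/z$, the bound-state number $a$ is given by $u-\bar u=ia/g$.

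The commuting operators $\hat T$ are $ig$ times the transfer matrices. The order of the magnons in them is immaterial in the limit. Since the S-matrix is symmetric, $\hat T$ is then a symmetric matrix.

**Eigenvalues.** Consider the states in which the total number of $\phi^2$'s and $\psi^2$'s is $k$. An eigenstate has $k$ roots $w$, of which $d$ are finite, and a set of roots $y$, of which $n_0$ are zero. Using only the finite $w$'s and the finite non-zero $y$'s, we define
$$q_1(u)=\prod_w(u-w),\qquad b(z)=\prod_y\Big(\frac1z-y\Big),\qquad f(z)=\sum_j\frac{x_je_j}{zx_j-1}.$$
The Bethe equations for $w$ say that there is a polynomial $q_2(u)$ with $q_1q_2'-q_1'q_2=b(z)b(1/z)$. We show in appendix B that the eigenvalue of $\hat T$ is
$$T=|z|^{2(n_0-k)}\big[Q_2(z)Q_1(\bar z)-Q_1(z)Q_2(\bar z)\big],\qquad Q_i=\frac{q_i'+fq_i}{b}.\tag{3.2}$$
The Bethe equations for $y$ cancel the zeros of $b$. The functions $Q_i$ are therefore analytic for $|z|\ge1$, and $Q_1=O(z^{d-1})$ at infinity. On the unit circle the eigenvalue is the same for all states:
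$$T(z,1/z)=f(1/z)-f(z).\tag{3.3}$$

The roots at zero and infinity describe descendants [16]:

- The supercharges $\mathfrak Q^1$ and $\mathfrak S^1$ add a root $y=\infty$ and a root $y=0$ respectively.
- The supercharges $\mathfrak Q^2$ and $\mathfrak S^2$ add the same roots together with $w=\infty$.
- The lowering operator of the Lorentz $\mathfrak{su}(2)$ adds $w=\infty$.
- The lowering operator of the R-symmetry $\mathfrak{su}(2)_R$ adds $y=0$, $y=\infty$ and $w=\infty$.

Only $\mathfrak S^1$ adds $y=0$ without $w=\infty$, and it acts at most once. Hence
$$0\le n_0\le k-d+1.\tag{3.4}$$

**Free fermions.** As for the octagon of [15], we write the Pfaffian as a correlator of a fermion $\Psi(z)=\sum_{l\ge0}\Psi_lz^{-l}$, with
$$\langle\Psi_l\Psi_{l'}\rangle=\Omega_{ll'}=\delta_{l,l'+1}-\delta_{l+1,l'}.$$
The sum (3.1) becomes the average of $\exp\int d^2z\,T\,\Psi(z)\Psi(\bar z)/\pi|z|^{2\sigma+2}$. The two terms of (3.2) combine into one integral over the whole region $|z|>1$, which is diagonal in modes.

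Put $\ell'=\ell+k-n_0$ and $\beta=\ell'-h$, and let $(\,\cdot\,)_n$ denote the coefficient of $z^{-n}$. We obtain
$$Z=\lim_{\Lambda\to\infty}\Lambda^{-h}\Big\langle\prod_{n=1-d}^{\Lambda}\Big(1+\frac{(Q_2\Psi)_n(Q_1\Psi)_n}{n+\beta}\Big)\Big\rangle .\tag{3.5}$$
Equivalently, with the same regularization,
$$Z^2=\det(1-\Omega K),\qquad K_{ll'}=\int_{|z|>1}\frac{d^2z}{\pi|z|^{2\sigma+2}}\,T(z,\bar z)\,z^{-l}\bar z^{-l'}.\tag{3.6}$$

The cutoff is needed only in the term linear in $T$. By (3.3), the average $\langle(Q_2\Psi)_n(Q_1\Psi)_n\rangle$ tends to $h$ exponentially fast at large $n$. So the limit in (3.5) exists, and $Z\simeq\ell^{-h}$ at large $\ell$.

The divergence comes from $|z|\to1$, where the bound states are discrete. By (3.3) this region does not see the flavors, and eq. (3.12) of [12] gives $\hat{\mathcal B}\simeq(g/\ell)^h\prod_j\cosh(\theta_j/2)$ for $1\ll\ell\ll g$. If $\hat Z$ is the operator with eigenvalues (3.5), then
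$$\hat{\mathcal B}=\prod_jg^{e_j}\cosh\frac{\theta_j}2\ \hat Z(\ell).\tag{3.7}$$

**Poles and zeros in $\ell$.** From (3.5), $Z$ has at most simple poles, located at $\beta=d-1,d-2,\dots$. For generic $h$ it vanishes at $\ell'=-1,-2,\dots$, as we now show by exhibiting a null vector of $1-\Omega K$.

Given $v(z)=\sum_{l\ge0}v_lz^{-l}$, define Laurent series $F_i$ by $(\beta-z\partial_z)F_i=Q_iv$. Then $(Kv)_l$ is the coefficient of $z^{-l}$ in
$$\chi(z)=Q_2(1/z)F_1(z)-Q_1(1/z)F_2(z).$$
Let $c(z)=z^{\ell'}/\prod_j(1-1/zx_j)$. Level matching gives $z\partial_z\log c=\beta+(z-1/z)f$. Using the Wronskian relation, we find that the equations above are solved by
$$F_i=c\,q_i,\qquad v=(1/z-z)\,c\,b,\qquad \chi=c\,b .\tag{3.8}$$
If $\ell'$ is a negative integer, both $v$ and $\chi$ contain only modes with $l\ge0$. On such a $\chi$ the matrix $\Omega$ acts as multiplication by $1/z-z$. Therefore $v=\Omega Kv$ and $Z=0$.

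It follows that $Z\,\Gamma(\ell'+1)/\Gamma(\beta-d+1)$ is an entire function of $\ell$. To bound it, take large circles that stay a fixed distance from the poles and zeros of the two Gamma functions. On them the Hilbert–Schmidt norm of $\Omega K$ is bounded by a constant times $(\sum_n|n+\beta|^{-2})^{1/2}$, which is bounded. The regularized trace is $O(\log|\beta|)$.

The inequality $|\det(1-L)\,e^{\operatorname{tr}L}|\le e^{\|L\|^2_{\rm HS}/2}$ then shows that the entire function grows at most like a power. So it is a polynomial, and $Z\simeq\ell^{-h}$ fixes its degree:
$$Z=\frac{\Gamma(\ell'-h-d+1)}{\Gamma(\ell'+1)}\times\big(\text{monic polynomial of degree $d$ in }\ell\big).\tag{3.9}$$
For $d=0$ we recover the ratio of Gamma functions of [12]. Combining (3.9) with (3.4) gives the first property we need.

> **(A)** On the states with a given $k$, the operator $\hat Z$ equals $\Gamma(\sigma)/\Gamma(\ell+k+1)$ times a polynomial in $\ell$ of degree $k+1$.

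**Large $\ell$.** The weight $|z|^{2h}\hat T$ is $ig$ times the supertrace of a product of S-matrices, one for each physical magnon. Writing each of them as $1+(S-1)$ decomposes the weight into a sum $\sum_I\hat T_I$ over subsets $I$ of the magnons. The term $\hat T_I$ acts only on the magnons in $I$ and depends only on their rapidities. The empty set does not contribute, since the superdimension vanishes.

At fixed $a$ we have $S-1=O(1/g)$, so $\hat T_I=O(g^{1-|I|})$. Since $\log|z|$ is of order $a/g$, the limiting function $\hat T_I$ vanishes like $(\log|z|)^{|I|-1}$ at the unit circle. It is also analytic there. Its contribution to $K_{ll'}$ is thus of order $(\ell+l+l')^{-|I|}$ and decays exponentially in $|l-l'|$.

Now expand $\log\hat Z=\frac12\operatorname{tr}\log(1-\Omega\hat K)$. A term containing $\hat T_{I_1},\dots,\hat T_{I_n}$ is $O(\ell^{1-\sum|I_i|})$. The only exception is the term with a single one-magnon factor, which by (3.3) equals the number $-e_j\log\ell$ up to $O(1/\ell)$.

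So $\log(\ell^h\hat Z)$ is a sum of operators, each acting on some set $I$ and of order $\ell^{1-|I|}$. After exponentiation, a connected term on $N$ magnons comes from overlapping sets that cover all of them. For such sets $\sum(|I|-1)\ge N-1$. This gives the second property.

> **(B)** The connected part of $\ell^h\langle\hat Z\rangle$ on $N$ magnons is $O(\ell^{1-N})$. On one magnon it is $\tau+O(1/\ell)$.

Connected parts are defined in the usual way, as the coefficients of the logarithm of the generating function.

## 4 BMN Limit of the Hexagon Vertex

We shall show that
$$\langle\hat Z\rangle=\mathcal W\tag{4.1}$$
for all level-matched scalar states. We first use three polarizations, the matrix units $Y=E_{11}$, $X=E_{12}$ and $\bar X=E_{21}$. Among them only $Y$ has $\tau\ne0$, and the only non-zero scalar product is $X\cdot\bar X=-1$. A non-zero amplitude has equally many $X$'s and $\bar X$'s. If there are $m$ of each, it is a matrix element in the sector $k=m$.

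**At most one pair.** If all magnons are $Y$'s, then $k=d=n_0=0$. Equation (3.9) gives $\Gamma(\sigma+1)/\Gamma(\ell+1)$, which agrees with (2.8).

Next let magnons 1 and 2 be $X$ and $\bar X$, and let the rest be $Y$'s. We need the matrix element that moves the $\phi^2$ from one of these two sites to the other. At order $1/\ell$ it comes only from the term of $\log\hat Z$ linear in $\hat T_{\{1,2\}}$.

The $\mathfrak{su}(2)_R$ part of the classical r-matrix is the permutation times $i/g(u-u_j)$, where $u_j=x_j+1/x_j$ [17]. The mirror multiplet contains $a$ doublets, which enter the supertrace with a minus sign. Near $|z|=1$ the relevant element of $\hat T$ is therefore $(u-\bar u)/[(u-u_1)(u-u_2)]$. At large $\ell$ this gives
$$\ell^h\langle\hat Z\rangle\simeq\sum_{l\ge0}K_{l+1,l}\simeq\frac2{\pi\ell}\int_0^\pi\frac{\sin^2\varphi\ d\varphi}{(u_1-2\cos\varphi)(u_2-2\cos\varphi)}=\frac{\kappa_{12}}\ell .\tag{4.2}$$
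By (A), the exact amplitude is $(\kappa_{12}\ell+\text{const})\,\Gamma(\sigma)/\Gamma(\ell+2)$.

We fix the constant from the pole at $\sigma=0$. By (3.9), only eigenstates with $n_0=2-d$ have this pole. The sector has two $y$ roots. The case $d=1$ would leave a single finite $y$ root, for which the equation for $w$ has no solution.

The only remaining state is $\mathfrak S^1\mathfrak S^2|\phi^1\cdots\phi^1\rangle$, with eigenvalue $\Gamma(\sigma)/\Gamma(\ell)$. On one magnon $\mathfrak S$ maps $\phi^1\to\psi$ with coefficient $\sinh\frac\theta2$, and $\psi\to\phi^2$ with coefficient $\cosh\frac\theta2$. The state therefore has amplitude $x_je_j$ for a $\phi^2$ at site $j$. Its squared norm is
$$\sum_je_j(1+e_j)+2\sum_{j<k}e_je_k=h(h+1).$$
Since $\hat Z$ is symmetric, its residue is the orthogonal projector on this state divided by $\Gamma(h)$. The linear polynomial thus equals $x_1x_2e_1e_2$ at $\ell=h$.

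The polynomial in (2.8) also has slope $\kappa_{12}$. At $\ell=h$ it equals
$$\kappa_{12}(1+e_1+e_2)-e_1e_2=x_1x_2e_1e_2,\tag{4.3}$$
because $1+e_1+e_2=(x_1^2x_2^2-1)e_1e_2$. This proves (4.1) for $m\le1$.

**Removing level matching.** Property (B) refers to subsets of magnons, which need not be level matched. To use it together with (A), we need an extension to non-zero total momentum $p$ that keeps both properties.

We add $n$ magnons of flavor $\psi^1$, each with momentum $-p/n$, and take the matrix element that is diagonal in them. We expand $\ell^h\langle\hat Z\rangle$ in $1/\ell$ and let $n\to\infty$ in each coefficient. Call the resulting series $A_N$.

Near $|z|=1$, an added magnon has S-matrix $1+O(1/n)$ with a mirror magnon. Terms in which the same added magnon scatters twice therefore drop out. What remains is a twist of the transfer matrix, exponential in $p$ and commuting with $\mathfrak{su}(2)_R$. It factorizes into one factor for each scalar magnon, so the derivation of (B) still applies.

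Property (A) holds for every $n$, because the enlarged state is level matched and has the same $k$. It therefore holds for $A_N$. For $p=0$ the twist is trivial and $A_N$ is the expansion of the original amplitude.

Let $A$ be the generating function of the $A_N$. It is a formal power series in commuting sources, one for each polarization and each rapidity in an arbitrary finite set. Let $A_0$ be the same series built from $\ell^h\mathcal W$.

The series $A_0$ has property (A) by inspection. To check (B), we write the generating function of $\mathcal W$ as
$$\int_0^\infty d\omega\ \omega^{\ell-1}e^{-\omega}\int_{\rm Hankel}\frac{d\zeta}{2\pi i}\ \zeta^{-\ell-1}e^{\zeta}\,(\zeta-W_1)\,e^{W},$$
$$W=\sum_j\omega^{-e_j}\tau_j-\frac1{2\zeta}\sum_{j,k}\omega^{-e_j-e_k}\kappa_{jk}\,\eta_j\cdot\eta_k .$$
Here $W_1$ is obtained from $W$ by $\tau_j\to e_j\tau_j$ and $\kappa_{jk}\to e_je_k$. If $\omega,\zeta\sim\ell$ and $\eta_j\sim\ell^{1+e_j}$, the exponent is proportional to $\ell$. The saddle-point expansion then gives a logarithm of order $\ell$, and this is (B).

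**Any number of pairs.** Restrict the sources to $X,\bar X,Y$ and multiply the sources $X$ by $\ell$. We give a monomial with $m$ pairs and $n$ factors of $Y$ the weight $m+n$. Its connected part is now $O(\ell^{1-m-n})$ by (B). Together with (4.2) this gives
$$\log A=\sum_{i\ge0}\ell^{-i}\Phi_i,\qquad \text{weight}(\Phi_i)\le i+1,\qquad \Phi_0=\sum_jY_j+\sum_{j,k}\kappa_{jk}X_j\bar X_k .\tag{4.4}$$
The series $A_0$ has the same structure, with the same $\Phi_0$.

By (A), the coefficient of each monomial in $A$ is a polynomial in $\ell$ times $\mathcal G/\ell$, where
$$\mathcal G=\ell^{h+m+1}\frac{\Gamma(\ell-h)}{\Gamma(\ell+m+1)}=1+\frac{\mathcal G_1}\ell+\dots$$
and $\mathcal G_1$ is a quadratic polynomial in $h$ and $m$. By (4.4) the coefficient stays finite at large $\ell$, so the polynomial is at most linear.

Both $h$ and $m$ are additive over the magnons, so they act on the series as first-order differential operators in the sources. We can therefore write
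$$A=\mathcal G\,\Big(1+\frac\varepsilon\ell\Big)e^{\Phi_0},\qquad A_0=\mathcal G\,\Big(1+\frac{\varepsilon_0}\ell\Big)e^{\Phi_0},\tag{4.5}$$
with $\varepsilon$ and $\varepsilon_0$ independent of $\ell$. From (2.8), $\varepsilon_0=\sum(\kappa_{jk}-e_je_k)X_j\bar X_k-\sum e_jY_j$, which has weight one. With $\delta=\varepsilon-\varepsilon_0$ we find
$$\log\frac A{A_0}=\frac\delta\ell+\frac1{\ell^2}\Big(e^{-\Phi_0}[\mathcal G_1,\delta]\,e^{\Phi_0}-\varepsilon_0\delta-\frac12\delta^2\Big)+O(\ell^{-3}).\tag{4.6}$$

Compare this with (4.4). The first order shows that $\delta$ has weight at most two. The commutator $[\mathcal G_1,\delta]$ is a first-order operator, so the first two terms in the bracket have weight at most three.

The whole bracket must have weight at most three. The square of the weight-two part of $\delta$ therefore vanishes. Formal power series have no zero divisors, so this part is zero and
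$$\delta=\sum_jc_1(x_j)\,Y_j+\sum_{j,k}c_2(x_j,x_k)\,X_j\bar X_k .$$

We already know that $A=A_0$ on level-matched states with $m\le1$. Reversing all momenta is a symmetry, so $c_1$ is even. The state of two $Y$'s with opposite momenta then gives $c_1=0$. Any pair $X\bar X$ can be completed by $Y$'s to a level-matched state, which gives $c_2=0$. Hence $A=A_0$ for the polarizations $X,\bar X,Y$.

**General polarizations.** Suppose that $A\ne A_0$, and let $N$ be the smallest number of magnons for which they differ. The difference is then a difference of connected parts, so it is $O(\ell^{1-N})$ by (B).

By $\mathfrak{su}(2)_R$ invariance, the amplitude is determined by the sectors with $k\le\lfloor N/2\rfloor$. By (A), a non-zero difference cannot decay faster than $\ell^{-\lfloor N/2\rfloor-1}$. Thus $N-1\le\lfloor N/2\rfloor+1$, which means $N\le4$.

The difference is invariant under simultaneous conjugation and under simultaneous transposition of the $\xi_j$. These operations generate $O(3)$, so the difference is a combination of products of $\tau_j$ and $\eta_j\cdot\eta_k$.

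We evaluate it on $X,\bar X,Y$, where it vanishes. The amplitude with only $Y$'s isolates the term with no scalar product. The amplitudes with one pair isolate the terms with one scalar product. For $N=4$, the orderings of $XX\bar X\bar X$ give the three pairwise sums of the three remaining coefficients. All coefficients therefore vanish, which is a contradiction.

So the two sides of (4.1) have the same expansion in $1/\ell$. By (A), they are equal.

**Crossing.** From (3.1), (3.7) and (4.1), the octagon before normalization is $\prod_jg^{e_j}\cosh(\vartheta_j/2)\,\mathcal W$. We continue $\vartheta_j$ by $i\pi$ to reach $\mathcal O_2$, by $-i\pi$ to reach $\mathcal O_3$, and by $2\pi i$ to reach the back half of $\mathcal O_1$.

The charges $J_s$ stay fixed, and hence so does $\ell$ in (2.5). Along the path the momentum can be absorbed by soft $Y$ magnons, which decouple from (2.8) at the end. The result is obtained for large $\ell$ and extends to the physical value by analyticity in the bridge length.

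Including its normalization, each magnon now carries the factor $\pm g^{1+e_j}/(\sqrt{J_sE_j}\sinh\frac{\vartheta_j}2)$. The shift by $2\pi i$ leaves $x_j$ unchanged and reverses the sign of $\cosh(\vartheta_j/2)$. The sum over the two halves of $\mathcal O_1$ therefore gives, for each of its magnons,
$$1-e^{ipJ_2}=-2i\,e^{i\pi nr}\sin\pi nr .$$
This reproduces $\nu^{(1)}$ in (2.4). The remaining phases $e^{i\pi nr}$ and $(-1)^n$ cancel by level matching.

We obtain exactly (2.7), up to a constant phase for each magnon that can be absorbed in the states. In other words,
$$C_{123}^{\rm hexagon}=\frac{\sqrt{J_1J_2J_3}}{N_c}\,\frac{G}{\mu(\Delta_2+\Delta_3-\Delta_1)}\,\langle1|\langle2|\langle3|\mathcal P_h|V\rangle\tag{4.7}$$
to all orders in $\lambda'$.

**Two checks.** Take one magnon on the front half of $\mathcal O_1$ and one on $\mathcal O_2$, and let their momenta approach each other. Then $e_j+e_k\to-1$ and $\kappa_{jk}$ has a pole. The amplitude reduces to $-i\,\eta_j\cdot\eta_k/[\sqrt{J_1J_2}\,(p_j-p_k)]$ times the amplitude of the other magnons. This is free propagation with unit normalization, as the decoupling axiom requires. It also confirms that the polarizations are continued unchanged.

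Next let $\lambda'\to0$. Then $e_j\to0$ on $\mathcal O_1$ and $e_j\to-1$ on $\mathcal O_{2,3}$. Also $\kappa_{jk}\to-1$ for pairs within $\mathcal O_{2,3}$, and $\kappa_{jk}\to0$ for pairs within $\mathcal O_1$. Both $\sigma$ and the square bracket in (2.8) tend to $M$. The short bridge then contributes the Taylor coefficients of
$$\Big[-\tfrac12(t+\varphi_2-\varphi_3)^2\Big]^M,\qquad \varphi_s=J_s^{-1/2}\sum_{n\neq0}a_n^{(s)\dagger}.$$
The term $(\varphi_2\cdot\varphi_3)^M$ is the vertex $V_{23}$ of [6]. The terms $\varphi_2^2$ and $\varphi_3^2$ are $N^{22}$ and $N^{33}$. They are present already at leading order, and they drop out for traceless states. The coefficient $N^{11}$ first appears at relative order $\lambda'$.

## 5 Conclusion and Outlook

Under the assumptions of section 3, we have derived the pp-wave string vertex for arbitrary scalar excitations from the hexagon expansion, to all orders in $\lambda'$. The Neumann coefficients, the prefactor and the $G$-factor all come out of one sum over mirror magnons on the short bridge. Along the way we found the form (3.9) of this sum for every $\mathfrak{su}(2|2)$ Bethe state.

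The derivation also identifies the $\log\mu$ terms. Since $g=J_1/(4\pi\mu\alpha'p_1^+)$, they come from the factor $g^h$ in (3.7). This factor is produced by the logarithmic sum over mirror bound states between $a\sim1$ and $a\sim g$.

At weak coupling these mirror contributions are delayed, starting at order $g^{2M+2}$ when only $\mathcal O_1$ is excited. A one-loop computation misses them, although they contribute at order $\lambda'$ in the BMN limit. This gives a concrete mechanism for the order-of-limits effect suggested in [3,8].

We have not treated the exponentially small corrections, which require mirror magnons on the long bridges. Nor have we compared vector and fermionic excitations with SFT. Properties (A) and (B) were derived on the full flavor space, so the method should extend to those excitations.

## A Large $\mu$ Form of the Neumann Coefficients

We convert eqs. (84)–(87) of [3] to the exponential basis and use the phase conventions of [5]. Let $\theta_m$ and $\theta_n$ be the rapidities of the two modes, and put
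$$\mathsf c=\frac{g}{\sqrt{E_mE_n}\,\cosh\frac{\theta_n-\theta_m}2},\qquad \mathsf s=\frac{g}{\sqrt{E_mE_n}\,\sinh\frac{\theta_n-\theta_m}2}.$$
Up to exponentially small terms,
$$N^{22}_{mn}=\frac{(-1)^{m+n}\,\mathsf c}{J_2},\qquad N^{33}_{mn}=\frac{\mathsf c}{J_3},\qquad N^{23}_{mn}=\frac{(-1)^{m+1}\,\mathsf c}{\sqrt{J_2J_3}},\qquad N^{11}_{mn}=\frac{4(-1)^{m+n+1}\sin\pi mr\,\sin\pi nr}{J_1}\,\mathsf c,$$
$$N^{21}_{mn}=\frac{2(-1)^{m+n+1}\sin\pi nr}{\sqrt{J_1J_2}}\,\mathsf s,\qquad N^{31}_{mn}=\frac{2(-1)^{n}\sin\pi nr}{\sqrt{J_1J_3}}\,\mathsf s .$$
Inserting the shifts $\vartheta=\theta\pm i\pi$ gives (2.4).

## B The Transfer Matrix at Strong Coupling

We write $F^{[n]}$ for $F$ with its unscaled rapidity shifted by $in/2$, and $F^\pm=F^{[\pm1]}$. The eigenvalues $T_a$ are generated by [16]
$$(1-\Lambda_1D)(1-\Lambda_2D)^{-1}(1-\Lambda_3D)^{-1}(1-\Lambda_4D),$$
where $D$ shifts the rapidity by $-i$ and
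$$\Lambda_1=\frac{R^-}{R^+}U^+,\qquad \Lambda_2=\frac{R^-}{R^+}\frac{q_1^{[2]}}{q_1},\qquad \Lambda_3=\frac{B^+}{B^-}\frac{q_1^{[-2]}}{q_1},\qquad \Lambda_4=\frac{B^+}{B^-}\bar U^- .$$
Here $R=\prod(x-y)$, $B=\prod(1/x-y)$, $U(x)=\prod_j(x-x_j^-)/(x-x_j^+)$ and $\bar U(x)=1/U(1/x)$.

The terms of $T_a$ that contain only $\Lambda_2$ and $\Lambda_3$ are
$$\frac{q_1^{[a+1]}q_1^{[-a-1]}}{R^{[a]}B^{[-a]}}\,\frac{(RB)^{[n]}}{q_1^{[n+1]}q_1^{[n-1]}},\qquad n=-a,-a+2,\dots,a .$$
The factors $-\Lambda_1$ and $-\Lambda_4$ can replace the first $\Lambda_2$ and the last $\Lambda_3$. With $RB=q_2^+q_1^--q_2^-q_1^+$ the sums over $n$ telescope:
$$T_a=\frac{\big(q_2^{[a+1]}-U^{[a]}q_2^{[a-1]}\big)\big(q_1^{[-a-1]}-\bar U^{[-a]}q_1^{[1-a]}\big)-(1\leftrightarrow2)}{R^{[a]}B^{[-a]}} .$$

In the mirror channel opposite to the magnons, $x^{[a]}=1/z$ and $x^{[-a]}=\bar z$. At large $g$, for level-matched states, $U^{[a]}\simeq1-if(z)/g$ and $\bar U^{[-a]}\simeq1+if(\bar z)/g$. The shifts by $\pm1$ become derivatives, and $igT_a$ tends to the bracket in (3.2). For $q_1=1$ this agrees with eqs. (2.29)–(2.33) of [12].

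Each root $y=0$ contributes a factor $|z|^2$, and roots at infinity drop out. Finally, $\phi^1\phi^2Z$ mixes with $\psi^1\psi^2$ in both the left and the right sector. The length in the Bethe equations is therefore shorter than the length of our operator by $2k$. This lengthens the short bridge by $k$ and gives the factor $|z|^{-2k}$. As a check, an $\mathfrak{su}(2)_R$ descendant raises $n_0$ and $k$ equally, so it has the same eigenvalue.
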